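# Pointwise error estimates for Darcy's law in porous media with defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Stokes flow in a bounded domain perforated by a perturbation of an $\varepsilon$-periodic array. For summable defects, Wolf proved an $O(\varepsilon)$ error estimate when the force is compactly supported and the Darcy pressure is constant. We remove both restrictions and prove a pointwise bound up to the boundary: the velocity error at $x$ is $O\big(\varepsilon/(\varepsilon+\operatorname{dist}(x,\partial\Omega))\big)$. The pressure converges in $L^2$ at the optimal rate $\varepsilon$, where the known rate was $\sqrt\varepsilon$ even for periodic media. These results hold for all defects of codimension $\kappa>1$. For $0<\kappa<1$ we obtain the optimal rate $\varepsilon^\kappa$.

## 1. Setting and results

### 1.1 Setting

Let $d\ge2$, $Q=(-\frac12,\frac12)^d$ and $Q_k=Q+k$ for $k\in\mathbb Z^d$. Fix $s\in(0,\frac1{10})$ and put $Q^i=(-\frac12+is,\frac12-is)^d$. The reference hole $O$ is a nonempty open $C^2$ set with $\overline O\subset Q^4$ and $Q\setminus\overline O$ connected. Set
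$$O^-(a)=\{y\in O:\operatorname{dist}(y,\partial O)>a\},\qquad O^+(a)=\{y:\operatorname{dist}(y,O)\le a\}.$$
The actual holes $O_k$ satisfy the following hypotheses, for some $M>0$ and $\kappa\in(0,d]$.

- **(H1)** $O_k$ is open, Lipschitz and possibly empty, and $\overline{O_k}\subset Q^4+k$.
- **(H2)** On $F_k=Q_k\setminus\overline{O_k}$, every mean-zero $g\in L^2$ is the divergence of some $v\in H^1_0(F_k)^d$ with $\|v\|_{H^1}\le M\|g\|_{L^2}$.
- **(H3)** $O^-(\alpha_k)\subset O_k-k\subset O^+(\alpha_k)$, where $\alpha_k\ge0$ and
$$\sum_{|k-y|\le R}\alpha_k\le MR^{d-\kappa}\qquad(y\in\mathbb R^d,\ R\ge1).$$

The assumptions of Wolf [W] include $\alpha\in\ell^1$, and they imply (H1)–(H3) with $\kappa=d=3$. Hypothesis (H3) also covers $\alpha\in\ell^r$ for every $1\le r<\infty$, with $\kappa=d/r$. It covers defects of size one along an entire line ($\kappa=d-1$) or hyperplane ($\kappa=1$) as well.

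We call the holes *uniformly $C^2$* if their boundaries are graphs in balls of a fixed radius, with uniformly bounded $C^2$ norms. This is assumed only where stated.

Let $\Omega$ be a bounded $C^{2,\gamma}$ domain, $0<\gamma<1$, and let $\Omega_\varepsilon=\Omega\setminus\bigcup_{\varepsilon Q_k\subset\Omega}\varepsilon\overline{O_k}$. We study
$$-\Delta u_\varepsilon+\nabla p_\varepsilon=f,\quad \operatorname{div}u_\varepsilon=0\ \text{ in }\Omega_\varepsilon,\qquad u_\varepsilon=0\ \text{ on }\partial\Omega_\varepsilon .$$
The corrector problem is
$$-\Delta W_j+\nabla\pi_j=e_j,\quad\operatorname{div}W_j=0\ \text{ outside the holes }O_k,\qquad W_j=0\ \text{ on them}.\tag{1.1}$$
Velocities are extended by zero. Pressures are extended to $O_k$ by their mean over $F_k$. We write $W$ for the matrix with columns $W_j$, and $\pi=(\pi_j)$.

Let $(W^{\rm per},\pi^{\rm per})$ be the periodic solution for the holes $O+k$. The permeability $K=\int_QW^{\rm per}$ is symmetric and positive definite. The Darcy pressure $p_0$ is defined by
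$$\Phi:=f-\nabla p_0,\qquad \operatorname{div}(K\Phi)=0\ \text{ in }\Omega,\qquad K\Phi\cdot n=0\ \text{ on }\partial\Omega .$$

### 1.2 Previous results

**Media with defects.** Wolf [W] constructed correctors for $d=3$ and $\alpha\in\ell^1$. His Theorem 2.3 gives an $O(\varepsilon)$ error in scaled $H^1$ and interior $H^2$ norms. It requires $f\in W^{3,\infty}$ to be compactly supported with $\operatorname{div}(Kf)=0$, so that there is no boundary layer.

**Periodic media with general force.** The known rate is $\sqrt\varepsilon$ in $L^2$, for both velocity and pressure. It was proved by Jankowiak–Lozinski [JL] for $d=2$, by Shen [S1] in all dimensions, and by Balazi–Allaire–Omnes [BAO] for connected solids. Recently Lozinski [L] obtained it for Lipschitz geometries and $\Phi\in H^1$. He obtains the rate $\varepsilon$ on the torus, where there is no boundary.

**Regularity.** Masmoudi [M] announced uniform $L^q$ estimates for periodic media. Shen [S2] proved interior large-scale Lipschitz estimates and whole-space $W^{k,q}$ estimates in that setting.

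**Scalar equations.** For elliptic equations with $L^r$ defects, Blanc–Josien–Le Bris [BJL] obtained the interior rate $\varepsilon^{\min(1,d/r)}$ for $r\neq d$, with an additional logarithm in the Lipschitz norm.

### 1.3 New results

For $0<t\le1$ and $R\ge1$ define
$$\omega(t)=\begin{cases}t,&\kappa>1,\\ t\log(e/t),&\kappa=1,\\ t^\kappa,&\kappa<1,\end{cases}\qquad\qquad \mu(R)=R\,\omega(1/R).$$
Constants depend only on $d,s,O,M,\kappa,\Omega,\gamma$, and on any exponent, subdomain or regularity constant appearing in the statement. Throughout, $\varepsilon$ is sufficiently small.

**Theorem 1 (correctors).** *Under (H1)–(H3), problem (1.1) has a solution such that, for all $k,l$,*
$$\|W-W^{\rm per}\|_{H^1(Q_k)}\le C\alpha_k^{1/2}+C\sum_m\frac{\alpha_m}{(1+|k-m|)^d}\le C,$$
$$\Big\|\pi-\int_{Q_l}\pi\Big\|_{L^2(Q_k)}\le C\mu(1+|k-l|).$$
*These bounds determine $W$ and $\nabla\pi$ uniquely. In the setting of [W], this is Wolf's corrector.*

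Put
$$E_\varepsilon=\varepsilon^{-2}u_\varepsilon-W(\cdot/\varepsilon)\Phi,\qquad [g](x)=\Big(\varepsilon^{-d}\int_{\Omega_\varepsilon\cap B_\varepsilon(x)}|g|^2\Big)^{1/2},\qquad d_\varepsilon(x)=\varepsilon+\operatorname{dist}(x,\partial\Omega).$$

**Theorem 2 (main theorem).** *Assume (H1)–(H3) and $\|f\|_{C^{1,\gamma}(\overline\Omega)}\le1$. There is $c_\varepsilon\in\mathbb R$ such that, for every $x\in\Omega$,*
$$[E_\varepsilon](x)+\varepsilon[\nabla E_\varepsilon](x)\le C\,\omega\big(\varepsilon/d_\varepsilon(x)\big),\tag{1.2}$$
$$[p_\varepsilon-p_0-c_\varepsilon](x)\le C\,\omega(\varepsilon)\log\big(2+1/d_\varepsilon(x)\big).\tag{1.3}$$
*In particular $\|p_\varepsilon-p_0\|_{L^2(\Omega_\varepsilon)/\mathbb R}\le C\omega(\varepsilon)$. Moreover, for $\Omega'\Subset\Omega$:*

*(a) If $\operatorname{supp}\Phi\subset\Omega'$, the right side of (1.2) can be replaced by $C\omega(\varepsilon)$.*

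*(b) If the holes are uniformly $C^2$, then (1.2) and (1.3) hold a.e. in $\Omega_\varepsilon$ with $|\cdot|$ in place of $[\cdot]$.*

*(c) Suppose that $\|f\|_{C^{2,\gamma}}\le1$, and that the holes are uniformly $C^2$ or satisfy assumption (A5) of [W]. Let $\lambda_\varepsilon$ be the mean of $\pi(\cdot/\varepsilon)$ on $\Omega_\varepsilon$, and put $q_\varepsilon=p_\varepsilon-p_0-\varepsilon(\pi(\cdot/\varepsilon)-\lambda_\varepsilon)\cdot\Phi$. Then*
$$\varepsilon^2\|\nabla^2E_\varepsilon\|_{L^2(\Omega'\cap\Omega_\varepsilon)}+\|\nabla q_\varepsilon\|_{L^2(\Omega'\cap\Omega_\varepsilon)}+\|q_\varepsilon\|_{L^2(\Omega_\varepsilon)/\mathbb R}\le C\omega(\varepsilon).$$

Parts (a) and (c) contain Wolf's convergence theorem. For $\kappa>1$ and uniformly $C^2$ holes, part (b) gives
$$\|E_\varepsilon\|_{L^\infty(\Omega')}\le C\varepsilon,\qquad \|E_\varepsilon\|_{L^q(\Omega)}\le C\varepsilon^{1/q},\qquad\|p_\varepsilon-p_0\|_{L^q(\Omega_\varepsilon)/\mathbb R}\le C\varepsilon\qquad(1<q<\infty).$$

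**Theorem 3 (regularity up to the boundary).** *Assume (H1)–(H3).*

*(a) Let $x\in\overline\Omega$ and $\varepsilon\le r\le R\le\operatorname{diam}\Omega$. Suppose $u$ solves the homogeneous Stokes system in $\Omega_\varepsilon\cap B_R(x)$ and vanishes on $\partial\Omega_\varepsilon\cap B_R(x)$. Then*
$$r^{-d}\int_{B_r(x)}(|u|^2+\varepsilon^2|\nabla u|^2)\le CR^{-d}\int_{B_R(x)}(|u|^2+\varepsilon^2|\nabla u|^2).$$

*(b) For uniformly $C^2$ holes and $2\le q<\infty$, with all norms in $L^q(\Omega_\varepsilon)$,*
$$\|\nabla^2u_\varepsilon\|+\varepsilon^{-1}\|\nabla u_\varepsilon\|+\varepsilon^{-2}\|u_\varepsilon\|+\|\nabla p_\varepsilon\|\le C\|f\|.$$

**Theorem 4 ($H^1$ forces).** *If (H1)–(H3) hold with $\kappa\ge1$, then $\|p_\varepsilon-p_0\|_{L^2(\Omega_\varepsilon)/\mathbb R}\le C\varepsilon\|f\|_{H^1(\Omega)}$.*

Section 9 shows that the interior rate in (1.2) is optimal for every $\kappa\ne1$, and that the pressure rate $\varepsilon$ is optimal. We do not claim that the logarithms are necessary.

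To our knowledge, (1.2), (1.3), Theorem 4 and the boundary case of Theorem 3(a) are new even for periodic media. For periodic media their proofs need only a Lipschitz hole $O$. Unlike [L], we do not treat Lipschitz outer boundaries or connected solids.

## 2. Notation and basic tools

We rescale so that the period is $1$. Let $L=1/\varepsilon$ and $D=L\Omega$. In Sections 2–5 we also allow $D=\mathbb R^d$, with $L=\infty$. Put
$$I=\{k:Q_k\subset D\},\qquad F=D\setminus\bigcup_{k\in I}\overline{O_k},\qquad H=H^1_0(F)^d .$$

A *force* is a pair $h=(h^0,h^1)$ of $L^2_{\rm loc}$ fields, acting by $\langle h,v\rangle=\int (h^0\cdot v+h^1:\nabla v)$. A vector field $g$ is identified with $(g,0)$. We write
$$\|v\|_k=\|v\|_{H^1(Q_k)},\qquad |h|_k=\|h\|_{L^2(Q_k)},\qquad a(u,p;v)=\int\nabla u:\nabla v-\int p\operatorname{div}v .$$
A pair $(u,p)$ *solves $S(h)$* in an open set if there $u=0$ outside $F$, $\operatorname{div}u=0$, and $a(u,p;v)=\langle h,v\rangle$ for all $v\in H$ compactly supported in that set. For a smooth scalar $\zeta$,
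$$a(\zeta u,\zeta p;v)=a(u,p;\zeta v)+\langle\mathcal C(u,p,\zeta),v\rangle,\qquad \mathcal C(u,p,\zeta)=\big(p\nabla\zeta-(\nabla u)\nabla\zeta,\ u\otimes\nabla\zeta\big).\tag{2.1}$$

There is $r_0>0$ such that, for $x\in\overline D$ and $R\le r_0L$, the set $D_R=D\cap B_R(x)$ is star-shaped with respect to a ball of radius $R/8$. The Poincaré, Sobolev and Bogovskiĭ inequalities therefore hold on $D_R$ with their natural scaling [G, Chapters II–III]. We write $\mathcal B_U$ for a bounded linear right inverse of the divergence with values in $H^1_0(U)^d$.

### Energy estimates

By (H3), every ball of a large fixed radius contains a cell in which $\alpha_k$ is small. Hence, after doubling the radius, every such ball meets $F^c$ in a set of measure at least $c$. It follows that
$$\|v\|_{L^2}\le C\|\nabla v\|_{L^2}\qquad(v\in H).$$
So for $h\in L^2$ there is a unique $Gh\in H$ solving $S(h)$ with some pressure, and
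$$\|Gh\|_{H^1}\le C\|h\|_{L^2},\qquad\langle h',Gh\rangle=\langle h,Gh'\rangle.\tag{2.2}$$
Testing $S(0)$ with $\eta^2u$, for a cutoff $\eta$, gives
$$\int|\nabla(\eta u)|^2=\int|u|^2|\nabla\eta|^2+2\int(p-c)\eta u\cdot\nabla\eta .$$
Thus, for any constant $c$,
$$\|\eta u\|_{H^1}\le C\big\||\nabla\eta|\,(|u|+|p-c|)\big\|_{L^2(F)}.\tag{2.3}$$

### The pressure

We use Tartar's restriction operator [T] and the pressure extension of [LA]. Fix $\chi\in C_c^\infty(Q^1)$ with $\chi=1$ on $Q^2$, and put $\chi_k=\chi(\cdot-k)$. For $v\in H^1_0(D)^d$, define on each $Q_k$ with $k\in I$
$$\mathcal Rv=v-\chi_kv+\mathcal B_{F_k}\Big(\operatorname{div}(\chi_kv)+|F_k|^{-1}\int_{O_k}\operatorname{div}v\Big),$$
and put $\mathcal Rv=v$ elsewhere. We use the same $\mathcal B$ for cells that are translates of each other. Then $\mathcal Rv\in H$ and $\|\mathcal Rv\|_k\le C\|v\|_k$. If $\hat p$ denotes the extension of $p$ to $D$, then
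$$\int_Fp\operatorname{div}\mathcal Rv=\int_D\hat p\operatorname{div}v.\tag{2.4}$$
Suppose $(u,p)$ solves $S(h)$ in $B_{R+2\sqrt d}(x)$, where $1\le R\le r_0L$. Test with $\mathcal R\mathcal B_{D_R}(\hat p-c)$, where $c$ is the mean of $\hat p$ on $D_R$. This gives
$$\|\hat p-c\|_{L^2(D_R)}\le CR\,\big\||\nabla u|+|h|\big\|_{L^2(B_{R+\sqrt d})}.\tag{2.5}$$

### Local averages

Put $N=100d$ and $J=\{k:\operatorname{dist}(k,D)<\sqrt d\}$. For $k\in J$, let $x_k$ be a nearest point of $\overline D$ and let $U_k=D\cap B_{10d}(x_k)$. Let $J^\circ=\{k:B_{10d}(k)\subset D\}$.

Write $g_k$ for the mean of $g$ on $U_k$, and $\operatorname{osc}_kg=\|g-g_k\|_{L^2(U_k)}$. Call $k$ and $l$ *neighbours* if $|k-l|_\infty\le1$. For neighbours in $J$ we have $|U_k\cap U_l|\ge c$, so
$$|g_k-g_l|\le C(\operatorname{osc}_kg+\operatorname{osc}_lg).\tag{2.6}$$
By (2.5), solutions of $S(h)$ satisfy
$$\operatorname{osc}_k\hat p\le C\sum_{|l-k|\le N}(\|u\|_l+|h|_l).\tag{2.7}$$

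Fix $0\le\theta\in C_c^\infty((-1,1)^d)$ with $\theta=1$ on $Q^1$, whose translates $\theta_k$ sum to $1$. Put
$$g^\natural=\sum_{k\in J}g_k\theta_k,\qquad g^\flat=\sum_{k\in J^\circ}g_k\theta_k .$$
By (2.6),
$$\|g-g^\natural\|_{L^2(Q_k\cap D)}+\|\nabla g^\natural\|_{W^{1,\infty}(Q_k\cap D)}\le C\sum_{l\in J,\ |l-k|_\infty\le1}\operatorname{osc}_lg.\tag{2.8}$$

### Local regularity

Suppose the holes are uniformly $C^2$ and $2\le q<\infty$. Classical Stokes theory ([G, Theorems IV.4.1 and IV.5.1]; see also [W, Appendix B]) gives, for solutions of $S(g)$,
$$\|u\|_{W^{2,q}(Q_k\cap F)}+\|p-c\|_{W^{1,q}(Q_k\cap F)}\le C\big(\|u\|_{H^1}+\|p-c\|_{L^2}+\|g\|_{L^q}\big).\tag{2.9}$$
The norms on the right are taken over $F\cap B_{2\sqrt d}(k)$. Assumption (A5) of [W] gives (2.9) with $q=2$ away from $\partial D$.

## 3. Changing one hole

A displacement of size $\alpha$ changes a solution by $O(\alpha^{1/2})$ in $H^1$. The next lemma shows that its effect on the other cells is only $O(\alpha)$. This gain is what produces the optimal exponent.

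**Lemma 5.** *Let $(U,\Pi)$ solve the Stokes system in $Q_k$ with the hole $O+k$ and force $g$. Assume $\|U\|_k+\|g\|_{L^\infty(Q_k)}\le1$. Then there are a force $\rho$ and a solution $(U^\sharp,\Pi^\sharp)$ in $Q_k$, with the hole $O_k$ and force $g+\rho$, such that*
$$\|U^\sharp-U\|_k\le C\alpha_k^{1/2},\qquad|\rho|_k\le C\alpha_k .$$
*Outside $Q^1+k$ we have $(U^\sharp,\Pi^\sharp)=(U,\Pi)$ and $\rho=0$. The map $(U,g)\mapsto(U^\sharp,\rho)$ is linear.*

*Proof.* Translate so that $k=0$, and write $\alpha=\alpha_0$. Let $(V,\Pi_V)$ solve the problem with hole $O_0$, force $g$, and $V=U$ on $\partial Q$. The field $\mathcal RU$ is divergence free and has these boundary values, so $V$ exists and $\|V\|_{H^1}\le C$. Put $e=V-U\in H^1_0(Q)^d$. We claim that
$$\|e\|_{H^1(Q)}\le C\alpha^{1/2},\qquad\|e\|_{L^2(Q\setminus Q^3)}\le C\alpha.\tag{3.1}$$
Only small $\alpha>0$ needs proof.

Let $Z$ be either $U$, or the solution with hole $O$, zero boundary values, and a force $g'$ supported in $Q\setminus Q^3$ with $\|g'\|_{L^2}\le1$. Denote its force by $g_Z$. By local regularity, $\nabla Z$ and the suitably normalized pressure are bounded by $C$ near $\partial O$. This has two consequences.

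(i) *There is a divergence-free $Z'\in Z+H^1_0(Q)^d$ that vanishes on $O^+(\alpha)$ and satisfies $\|Z-Z'\|_{H^1}\le C\alpha^{1/2}$.*

Take $\zeta=1$ on $O^+(\alpha)$, supported in $O^+(2\alpha)$, with $0\le\zeta\le 1$ and $|\nabla\zeta|\le C/\alpha$. Then $|\nabla(\zeta Z)|\le C$, and $\zeta Z$ vanishes outside a set of measure $C\alpha$. Put
$$Z'=Z-\zeta Z+\mathcal B_{Q\setminus O^+(\alpha)}(Z\cdot\nabla\zeta).$$
For small $\alpha$ the domains $Q\setminus O^+(\alpha)$ are connected and uniformly Lipschitz, so these operators $\mathcal B$ are uniformly bounded.

(ii) *If $Y\in H^1_0(Q)^d$ is divergence free and $Y=V$ in $O$, then*
$$\Big|\int_Q\nabla Z:\nabla Y-\int_Qg_Z\cdot Y\Big|\le C\alpha^{1/2}\|e\|_{H^1}.$$

Green's formula in $Q\setminus\overline O$ bounds the left side by $C(\|V\|_{L^1(\partial O)}+\|V\|_{L^1(O)})$. As in [W, Lemma 3.2], the trace inequality bounds this by $C\|V\|_{W^{1,1}(O)}$. In $O$ we have $V=e$, and $V$ vanishes outside $O\setminus O_0$, which has measure at most $C\alpha$. The Cauchy–Schwarz inequality gives (ii).

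Apply (ii) with $Z=U$ and $Y=V-U'=e+(U-U')$. This $Y$ is an admissible test function for $V$, so $|\int\nabla e:\nabla Y|\le C\alpha^{1/2}\|e\|_{H^1}$. Together with (i), this proves the first bound in (3.1).

Now take $Z$ with force $g'$, and $Y=e$. The field $Z'$ is an admissible test function for both $U$ and $V$, so $\int\nabla Z':\nabla e=0$. Then (i) and (ii) give $|\int g'\cdot e|\le C\alpha$. This proves (3.1).

In $Q\setminus\overline{Q^3}$, the pair $(e,\Pi_V-\Pi)$ solves the homogeneous Stokes system. Let $A=Q^1\setminus\overline{Q^2}$, and normalize $\Pi_V-\Pi$ to have mean zero on $A$. Interior estimates and (3.1) give
$$\|e\|_{H^1(A)}+\|\Pi_V-\Pi\|_{L^2(A)}\le C\alpha .$$
Put $b=\mathcal B_A(e\cdot\nabla\chi)$ and
$$U^\sharp=U+\chi e-b,\qquad\Pi^\sharp=\chi\Pi_V+(1-\chi)\Pi,\qquad\rho=\mathcal C(e,\Pi_V-\Pi,\chi)-(0,\nabla b).$$
The lemma follows from (2.1). ∎

Apply Lemma 5 to $(W_j^{\rm per},\pi_j^{\rm per})$ in every cell. We obtain a whole-space solution $(W_j^\sharp,\pi_j^\sharp)$ of $S(e_j+\rho_j)$ with
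$$\|W^\sharp-W^{\rm per}\|_k\le C\alpha_k^{1/2},\qquad|\rho_j|_k\le C\alpha_k,\qquad\|\pi^\sharp\|_{L^2(F_k)}\le C.\tag{3.2}$$
The last bound follows from (H2), because $\pi^\sharp=\pi^{\rm per}$ near $\partial Q_k$.

## 4. Lifting Darcy fields

The following construction combines a quasi-interpolant with the classical flux corrector; compare [S1, L]. We need its residual cell by cell. Put
$$\beta_k=\alpha_k+\mathbf 1_{\{\operatorname{dist}(k,\partial D)\le N\}},\qquad m_k(\varphi)=\|\nabla\varphi\|_{L^2(D\cap B_N(k))}+\beta_k\|\varphi\|_{L^2(D\cap B_N(k))}.$$
Then $\beta_k\le C$, and
$$\sum_{|k-y|\le R}\beta_k\le CR^{d-\min(\kappa,1)}\qquad(R\ge1).\tag{4.1}$$

**Lemma 6.** *Let $\varphi\in H^1(D)^d$ satisfy $K\varphi\cdot n=0$ on $\partial D$. There are $T\varphi\in H$ and a force $\rho(\varphi)$, both linear in $\varphi$, such that $(T\varphi,\pi^\sharp\cdot\varphi^\flat)$ satisfies*
$$a(T\varphi,\pi^\sharp\cdot\varphi^\flat;v)=\langle\varphi+\rho(\varphi),v\rangle\qquad(v\in H),\tag{4.2}$$
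*and*
$$\int_Fp\operatorname{div}T\varphi=\int_D\hat p\operatorname{div}(K\varphi)\qquad(p\in L^2(F)),\tag{4.3}$$
$$\|T\varphi-W^\sharp\varphi^\flat\|_k+|\rho(\varphi)|_k\le Cm_k(\varphi).\tag{4.4}$$

*Proof.* The field $W_j^{\rm per}-Ke_j$ is periodic, divergence free and has mean zero. Hence it is the divergence of a periodic skew-symmetric matrix field $\sigma_j\in H^2_{\rm loc}$. For smooth $g$ we then have $\operatorname{div}(\sigma_j\nabla g)=-(W_j^{\rm per}-Ke_j)\cdot\nabla g$.

The field $\varphi^\flat$ is constant on each $Q^1+k$, and $(W^\sharp,\pi^\sharp)=(W^{\rm per},\pi^{\rm per})$ outside these cubes. Therefore
$$b:=K(\varphi-\varphi^\flat)+\sum_j\sigma_j\nabla\varphi_j^\flat\qquad\text{satisfies}\qquad\operatorname{div}(W^\sharp\varphi^\flat+b)=\operatorname{div}(K\varphi).$$
Also $b\cdot n=0$ on $\partial D$, so $\operatorname{div}(\theta_kb)$ has mean zero on $U_k$. Define
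$$\tilde b=\sum_{k\in J^\circ}\theta_kb+\sum_{k\in J\setminus J^\circ}\mathcal B_{U_k}\operatorname{div}(\theta_kb),\qquad T\varphi=W^\sharp\varphi^\flat+\mathcal R\tilde b .$$
Then $\tilde b\in H^1_0(D)^d$ and $\operatorname{div}\tilde b=\operatorname{div}b$, so (2.4) gives (4.3). By (2.1), identity (4.2) holds with
$$\rho(\varphi)=(\varphi^\flat-\varphi)\mathbf 1_D+\sum_j\big(\varphi_j^\flat\rho_j+\mathcal C(W_j^{\rm per},\pi_j^{\rm per},\varphi_j^\flat)\big)+(0,\nabla\mathcal R\tilde b).$$

By (2.8) and Poincaré's inequality, $\varphi-\varphi^\natural$ in $H^1$ and $\nabla\varphi^\natural$ in $W^{1,\infty}$ are controlled locally by $\|\nabla\varphi\|_{L^2}$. The difference $\varphi^\natural-\varphi^\flat$ is supported near $\partial D$ and is controlled locally in $W^{2,\infty}$ by $\|\varphi\|_{L^2}$. These bounds and (3.2) give (4.4). ∎

If $\operatorname{div}(K\varphi)=0$, then $T\varphi$ is divergence free by (4.3). Hence
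$$G\varphi-T\varphi=-G\rho(\varphi).\tag{4.5}$$

## 5. Regularity and Green function bounds

We deduce regularity from approximation by the homogenized equation at every scale, following the principle of [AL, AS]. Fix $x\in\overline D$.

Call $q\in H^1(D_R)$ *$K$-harmonic* if $\int K\nabla q\cdot\nabla\psi=0$ for all $\psi\in H^1(D)$ supported in $B_R(x)$. For $R\le r_0L$, the Schauder estimate for the Neumann problem gives
$$\|\nabla q\|_{L^\infty(D_{R/2})}\le CR^{-1-d/2}\inf_c\|q-c\|_{L^2(D_R)}.\tag{5.1}$$

**Lemma 7.** *Let $\vartheta=\min(\kappa,1)/(2d)$ and $10N\le R\le r_0L/4$. If $(u,p)$ solves $S(0)$ in $B_{4R}(x)$, there is a $K$-harmonic $q$ on $D_R$ with*
$$\|\hat p-q\|_{L^2(D_R)}\le CR^{1-\vartheta}\|u\|_{H^1(B_{4R})}.$$

*Proof.* Normalize $\|u\|_{H^1(B_{4R})}=1$ and put $P=\hat p^{\,\natural}$. By (2.7) and (2.8),
$$\|\hat p-P\|_{L^2(D_{2R})}+\|\nabla P\|_{L^2(D_{2R})}\le C.\tag{5.2}$$

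Let $\varphi$ be as in Lemma 6 and supported in $B_{2R}$. Then $T\varphi$, $\varphi^\flat$ and $\rho(\varphi)$ are supported in $B_{3R}$. Test the equation for $u$ with $T\varphi$. Test (4.2) with $u$, cut off outside $B_{3R}$. Using (4.3), we get
$$\int\hat p\operatorname{div}(K\varphi)=\int\nabla u:\nabla T\varphi=\int u\cdot\varphi+\langle\rho(\varphi),u\rangle .$$
By (5.2), (4.4) and integration by parts,
$$\Big|\int(K\nabla P+u)\cdot\varphi\Big|\le C\|m(\varphi)\|_{\ell^2}.\tag{5.3}$$

Take $\eta\in C_c^\infty(B_{2R})$ with $\eta=1$ on $B_R$ and $|\nabla\eta|\le C/R$. Let $z$ have mean zero on $D_R$ and solve
$$\int_DK\nabla z\cdot\nabla\psi=\int_D\eta\,(K\nabla P+u)\cdot\nabla\psi\qquad\text{whenever }\nabla\psi\in L^2(D).$$
The field $u$ is divergence free and vanishes outside $D$, so $q=P-z$ is $K$-harmonic on $D_R$.

To estimate $z$, put $g=z\mathbf 1_{D_R}$. Solve $-\operatorname{div}(K\nabla\psi)=g$ in $D$ with $K\nabla\psi\cdot n=0$. Poincaré's inequality on $D_R$ gives $\|\nabla\psi\|_{L^2}\le CR\|g\|_{L^2}$. The global $H^2$ estimate, which is invariant under dilation, gives $\|\nabla^2\psi\|_{L^2}\le C\|g\|_{L^2}$.

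So $\varphi=\eta\nabla\psi$ is admissible in (5.3), and Sobolev's inequality gives
$$\|\nabla\varphi\|_{L^2}\le C\|g\|_{L^2},\qquad\|\varphi\|_{L^{2d/(d-1)}}\le CR^{1/2}\|g\|_{L^2}.$$
By Hölder's inequality and (4.1),
$$\|m(\varphi)\|_{\ell^2}\le C\|g\|_{L^2}+C\Big(\sum_{|k-x|\le3R}\beta_k^{2d}\Big)^{1/(2d)}\|\varphi\|_{L^{2d/(d-1)}}\le CR^{1-\vartheta}\|g\|_{L^2}.$$
Finally, $\|g\|_{L^2}^2=\int K\nabla\psi\cdot\nabla z=\int(K\nabla P+u)\cdot\varphi$. Hence $\|z\|_{L^2(D_R)}\le CR^{1-\vartheta}$, and (5.2) completes the proof. ∎

**Proposition 8.** *If $(u,p)$ solves $S(0)$ in $B_R(x)$ and $1\le r\le R\le\operatorname{diam}D$, then*
$$r^{-d/2}\|u\|_{H^1(B_r(x))}\le CR^{-d/2}\|u\|_{H^1(B_R(x))}.\tag{5.4}$$
*Moreover, for $h\in L^2$ and $1<q<\infty$,*
$$\|Gh\|_k\le C\sum_l\frac{|h|_l}{(1+|k-l|)^d},\tag{5.5}$$
$$\sum_k\|Gh\|_k^q\le C\sum_k|h|_k^q.\tag{5.6}$$

*Proof of (5.4).* We may assume $R\le r_0L$. Put $R_j=2^{-j}R$ and $b_j=R_j^{-d/2}\|u\|_{H^1(B_{R_j})}$. Let $R_*\ge10N$ be a constant to be chosen; we may assume $R\ge16R_*$. Let $n$ be the last index with $R_n\ge R_*$, and put $b^*=\max_{j\le n}b_j$.

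For $2\le j\le n$, Lemma 7 gives a $K$-harmonic $q_j$ with
$$R_j^{-1-d/2}\|\hat p-q_j\|_{L^2(D_{R_j})}\le CR_j^{-\vartheta}b_{j-2}.$$
By (2.5) and (5.1), $|\nabla q_2|\le Cb_0$ on $D_{R_3}$. For $j\ge3$, (5.1) gives $|\nabla(q_j-q_{j-1})|\le CR_j^{-\vartheta}b^*$ on $D_{R_{j+1}}$. Summing these bounds yields $|\nabla q_j|\le Cb_0+CR_*^{-\vartheta}b^*$ on $D_{R_{j+1}}$. Therefore
$$R_j^{-1-d/2}\inf_c\|\hat p-c\|_{L^2(D_{R_{j+1}})}\le Cb_0+CR_*^{-\vartheta}b^*.$$
By (2.3), $b_{j+2}\le Cb_0+CR_*^{-\vartheta}b^*$ for $2\le j\le n-2$. Trivially $b_j\le Cb_0$ for $j\le3$. Choosing $R_*$ large gives $b^*\le Cb_0$, which implies (5.4).

*Proof of (5.5).* By linearity, assume that $h$ is supported in $Q_l$ with $|h|_l=1$, and that $k,l\in J$. By (2.2) we may assume that $R=|k-l|/4$ is large.

If $h'$ is supported in $B_R(x_k)$, then $Gh'$ solves $S(0)$ in $B_R(x_l)$. By (5.4) and (2.2),
$$|\langle h',Gh\rangle|=|\langle h,Gh'\rangle|\le CR^{-d/2}\|h'\|_{L^2}.$$
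Thus $\|Gh\|_{H^1(B_R(x_k))}\le CR^{-d/2}$. A second application of (5.4) gives $\|Gh\|_k\le CR^{-d}$.

*Proof of (5.6).* We use the following case of [S3, Theorem 3.1]. Let $\mathcal S$ be sublinear and bounded on $L^2(\mathbb R^d)$. Suppose that
$$\sup_B|\mathcal Sg|\le C|B|^{-1/2}\|\mathcal Sg\|_{L^2(2B)}$$
for every ball $B$ and every $g$ vanishing on $8B$. Then $\mathcal S$ is bounded on $L^q$ for $2<q<\infty$, with norm controlled by these constants.

Fix a force $\bar h$ with $|\bar h|_l\le1$ for all $l$. On $Q_k$ define
$$\mathcal Sg=\Big\|G\sum_l\Big(\int_{Q_l}g\Big)\mathbf 1_{Q_l}\bar h\Big\|_k .$$
For balls of bounded radius the hypothesis holds because $\mathcal Sg$ is constant on cells. For larger radii up to $\operatorname{diam}D$ it follows from (5.4). For still larger radii, $\mathcal Sg=0$ on $B$. This proves (5.6) for $q>2$, and (2.2) gives the remaining exponents by duality. ∎

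*Proof of Theorem 3.* Part (a) is (5.4) rescaled. For (b), sum the $q$th powers of (2.9) over $k$, use (2.7) and (5.6), and rescale. ∎

## 6. Proof of Theorem 1

Summing (H3) over dyadic shells gives, for $R\ge1$,
$$\sum_{|l-k|>R}\frac{\alpha_l}{|l-k|^d}\le CR^{-\kappa},\qquad\sum_{|l-k|\le R}\frac{\alpha_l}{(1+|l-k|)^{d-1}}\le C\mu(R).\tag{6.1}$$
Let $G_\infty$ be the operator $G$ for $D=\mathbb R^d$. Define
$$W_j=W_j^\sharp-G_\infty\rho_j,\qquad G_\infty\rho_j:=\sum_lG_\infty(\mathbf 1_{Q_l}\rho_j).\tag{6.2}$$
By (3.2), (5.5) and (6.1), the series converges in $H^1_{\rm loc}$ and the velocity bound holds.

Let $q^l$ be the extended pressure of the $l$th term. By (2.7) and (5.5),
$$\operatorname{osc}_kq^l\le C\alpha_l(1+|k-l|)^{-d}.$$
Since $d\ge2$, any two lattice points in a large shell $R\le|k-l|\le4R$ are joined by at most $CR$ neighbour steps that stay at distance at least $R/2$ from $l$. By (2.6), the means $q^l_k$ vary by at most $C\alpha_lR^{1-d}$ on this shell. They therefore have a limit at infinity. Normalizing it to zero, we get
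$$|q^l_k|\le C\alpha_l(1+|k-l|)^{1-d}.$$

Now fix $k,k'$ and put $R=N+|k-k'|$. For $|l-k|\le2R$, use the last bound. For $|l-k|>2R$, apply (2.6) along the segment from $k$ to $k'$, which gives $|q_k^l-q_{k'}^l|\le CR\alpha_l|l-k|^{-d}$. By (6.1),
$$\sum_l|q_k^l-q_{k'}^l|\le C\mu(R)+CR^{1-\kappa}\le C\mu(R).$$
So $\pi_j=\pi_j^\sharp-\sum_l(q^l-q_0^l)$ converges in $L^2_{\rm loc}$ and obeys the stated bound. The pair $(W_j,\pi_j)$ solves (1.1).

Let $w$ be the difference of two solutions obeying these bounds. By (2.3), $R^{-d/2}\|w\|_{H^1(B_R)}\le C\mu(R)/R\to0$, so $w=0$ by (5.4).

If $\alpha\in\ell^1$, the velocity bound gives $W-W^{\rm per}\in H^1(\mathbb R^d)$. The difference between $W$ and Wolf's corrector is then an $H^1(\mathbb R^d)$ solution of $S(0)$, and it vanishes by (5.4). ∎

## 7. Proof of Theorem 2

Put
$$u(y)=\varepsilon^{-2}u_\varepsilon(\varepsilon y),\qquad p(y)=\varepsilon^{-1}(p_\varepsilon-p_0)(\varepsilon y),\qquad\varphi(y)=\Phi(\varepsilon y).$$
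Then $(u,p)$ solves $S(\varphi)$. Schauder estimates for $p_0$ give
$$|\varphi|\le C,\qquad|\nabla\varphi|\le C\varepsilon,\qquad|\nabla\varphi(y)-\nabla\varphi(y')|\le C\varepsilon^{1+\gamma}|y-y'|^\gamma .$$
Write $\delta_k=1+\operatorname{dist}(k,\partial D)$. For $k\in J$ we have $\delta_k\le CL$.

In Steps 1 and 2 we fix $k\in J$ and write $\delta=\delta_k$ and $\xi=\varphi(x_k)$. Let $\delta_*$ be a large constant. If $\delta>\delta_*$, then $x_k=k$, and we split each force as $h=h_{\rm near}+h_{\rm far}$. Here $h_{\rm near}$ is the restriction of $h$ to the cells with $|l-k|\le\delta/8$.

### Step 1. The periodic medium

Let $G^0,T^0,\rho^0$ be the operators for the holes $O+l$ in the same domain $D$, and let $u^0=G^0\varphi$. We claim that
$$\|u^0-W^{\rm per}\xi\|_k\le C/\delta.\tag{7.1}$$
By (4.4), $\|T^0\varphi-W^{\rm per}\xi\|_k\le C/\delta$. By (4.5), it remains to bound $\|G^0h\|_k$ for $h=\rho^0(\varphi)$. This force satisfies
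$$|h|_l\le C\big(\varepsilon+\mathbf 1_{\{\operatorname{dist}(l,\partial D)\le N\}}\big).$$

If $\delta\le\delta_*$, then (5.5) and (4.1) give $\|G^0h\|_k\le C(\varepsilon\log L+1)\le C$.

Suppose $\delta>\delta_*$. The same estimates give
$$\|G^0h_{\rm far}\|_k\le C\varepsilon\log(2+L/\delta)+C/\delta\le C/\delta .$$

To avoid a logarithm in the near part, we freeze $\nabla\varphi$. Away from $\partial D$, the formula for $\rho^0$ is linear and local, commutes with integer translations, and annihilates constants. Applied to an affine field with gradient $\nabla\varphi(k)$, it therefore yields a periodic force $\bar h$ with $|\bar h|_l\le C\varepsilon$. In the near cells, (4.4) gives $|h-\bar h|_l\le C\varepsilon^{1+\gamma}(1+|l-k|)^\gamma$. So by (5.5),
$$\|G^0(h-\bar h)_{\rm near}\|_k\le C\varepsilon^{1+\gamma}\delta^\gamma\le C\varepsilon .$$

Let $Z$ be the periodic solution with force $\bar h$, so that $\|Z\|_l\le C\varepsilon$. The field $G^0\bar h_{\rm near}-Z$ solves $S(0)$ in $B_{\delta/16}(k)$. By (2.2), its $H^1$ norm there is at most $C\varepsilon\delta^{d/2}$. Hence (5.4) gives $\|G^0\bar h_{\rm near}\|_k\le C\varepsilon$. This proves (7.1).

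### Step 2. The defects

By (7.1), $\|u^0\|_l\le C$ for all $l$. Apply Lemma 5 to $u^0$, with force $\varphi$, in every cell $l\in I$. We obtain $u^\sharp\in H$ solving $S(\varphi+h')$, where $|h'|_l\le C\alpha_l$. Thus
$$u=u^\sharp-Gh'.\tag{7.2}$$
We claim that
$$\|u-W\xi\|_k\le C\omega(1/\delta).\tag{7.3}$$
For $\delta\le\delta_*$ this follows from (5.5), (6.1) and Theorem 1.

Suppose $\delta>\delta_*$, and put $h''=\sum_j\xi_j\rho_j$. The linearity in Lemma 5 and (7.1) give
$$\|u^\sharp-W^\sharp\xi\|_k\le \frac C\delta,\qquad|h'-h''|_l\le C\alpha_l\frac{1+|l-k|}{\delta}\quad\text{for }|l-k|\le\delta/8 .$$
By (6.2) and (7.2),
$$u-W\xi=(u^\sharp-W^\sharp\xi)-G(h'-h'')_{\rm near}-Gh'_{\rm far}+G_\infty h''_{\rm far}-w,$$
where $w=(G-G_\infty)h''_{\rm near}$. By (5.5) and (6.1), the norm $\|\cdot\|_k$ of the second term is at most $C\mu(\delta)/\delta=C\omega(1/\delta)$. That of each far term is at most $C\delta^{-\kappa}\le C\omega(1/\delta)$.

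It remains to bound $w$. The two fluid domains coincide in $B_{9\delta/10}(k)$, so $w$ solves $S(0)$ there, with some pressure $p_w$. By (5.5) and (H3),
$$\|w\|_l\le C\delta^{-d}\sum_{|m-k|\le\delta/8}\alpha_m\le C\delta^{-\kappa}\qquad\text{for }\delta/4\le|l-k|\le7\delta/8 .$$
Apply (2.6) and (2.7) along chains of length at most $C\delta$ in the annulus $\delta/2\le|y-k|\le3\delta/4$. This gives a constant $c$ such that $\|\hat p_w-c\|_{L^2(Q_l)}\le C\delta^{1-\kappa}$ in every cell meeting the annulus.

Now use (2.3) with $\nabla\eta$ supported in this annulus. It gives $\|w\|_{H^1(B_{\delta/2}(k))}\le C\delta^{d/2-\kappa}$. By (5.4), $\|w\|_k\le C\delta^{-\kappa}$, which proves (7.3).

Since $\|W(\varphi-\xi)\|_{H^1(Q_k\cap D)}\le C\varepsilon$, estimate (1.2) follows by rescaling.

### Step 3. The pressure

By Theorem 1, $\|\pi-\lambda_\varepsilon\|_{L^2(U_k)}\le C\mu(L)$ for $k\in J$. Put $q=\hat p-(\pi-\lambda_\varepsilon)\cdot\varphi$.

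If $\delta_k>\delta_*$, the pair $(u-W\xi,\ p-\pi\cdot\xi)$ solves $S(\varphi-\xi)$ near $k$. So (2.7) and (7.3) give
$$\operatorname{osc}_k(\hat p-\pi\cdot\xi)\le C\omega(1/\delta_k).\tag{7.4}$$
This also holds for $\delta_k\le\delta_*$, since $\operatorname{osc}_k\hat p$ and $\operatorname{osc}_k\pi$ are bounded. As $|\varphi-\xi|\le C\varepsilon$ on $U_k$, we get
$$\operatorname{osc}_kq\le C\omega(1/\delta_k)+C\varepsilon\mu(L)\le C\mu(L)/\delta_k .$$

A bounded Lipschitz domain is a John domain. So every $k\in J$ is joined to one fixed index $k_*$ by neighbours $k=k^0,\dots,k^n=k_*$ in $J$, with $n\le CL$ and $\delta_{k^i}\ge c(\delta_k+i)$. By (2.6),
$$|q_k-q_{k_*}|\le C\mu(L)\sum_{i=0}^n\frac1{\delta_k+i}\le C\mu(L)\log(2+L/\delta_k).$$
The same bound holds for $\|q-q_{k_*}\|_{L^2(U_k)}$ and for $\|\hat p-q_{k_*}\|_{L^2(U_k)}$. Since $\varepsilon\mu(L)=\omega(\varepsilon)$, this proves (1.3). The logarithmic weight is square integrable uniformly in $\varepsilon$, so the $L^2/\mathbb R$ bounds for $p_\varepsilon-p_0$ and $q_\varepsilon$ follow.

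### Step 4. Parts (a)–(c)

(a) Let $4c=\operatorname{dist}(\Omega',\partial\Omega)$. Only cells with $\delta_k\le cL$ need attention. The force $\rho^0(\varphi)$ has size $C\varepsilon$ and is supported within a bounded distance of $L\Omega'$. So (4.5) and (5.5) give $\|u^0\|_l\le C\varepsilon$ whenever $\delta_l\le3cL$. For these $l$, Lemma 5 gives $\|u^\sharp\|_l\le C\varepsilon$ and $|h'|_l\le C\varepsilon\alpha_l$. By (7.2), (5.5) and (6.1),
$$\|u\|_k\le C(\varepsilon+L^{-\kappa})\le C\omega(\varepsilon).$$

(b) For $\delta_k>\delta_*$, apply (2.9) with an exponent larger than $d$ to $(u-W\xi,\ p-\pi\cdot\xi)$. Then use (7.3), (7.4) and Sobolev embedding. The same local estimate shows that $u$ and $W$ are bounded in $W^{1,\infty}$. This handles the term $W(\varphi-\xi)$ and the cells with $\delta_k\le\delta_*$. For the pressure, apply (2.9) to $(u,p-q_{k_*})$.

(c) On the cells meeting $L\Omega'$ we have $\delta_k\ge cL$, and interior Schauder estimates give $|\nabla^2\varphi|\le C\varepsilon^2$. By (2.9) with exponent $2$,
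$$\|u-W\xi\|_{H^2(F_k)}+\|\nabla(p-\pi\cdot\xi)\|_{L^2(F_k)}\le C\omega(\varepsilon),\qquad\|W\|_{H^2(F_k)}+\|\nabla\pi\|_{L^2(F_k)}\le C.$$
The remaining terms $W(\varphi-\xi)$ and $(\pi-\lambda_\varepsilon)\cdot(\varphi-\xi)$ contribute at most $C\varepsilon\mu(L)=C\omega(\varepsilon)$ on each cell. Sum the squares and rescale. ∎

## 8. Proof of Theorem 4

This is a duality argument of Aubin–Nitsche type. Keep the notation $u,p,\varphi$ of Section 7, and put
$$\|\varphi\|_*=\|\varphi\|_{L^2(D)}+L\|\nabla\varphi\|_{L^2(D)}.$$

By (4.1), the measure $d\nu=\sum_k\beta_k\mathbf 1_{B_N(k)}\,dy$ satisfies $\nu(B_r)\le Cr^{d-1}$ for every ball. For such measures, the Meyers–Ziemer inequality [MZ] states that $\int|g|\,d\nu\le C\|\nabla g\|_{L^1}$ for $g\in W^{1,1}(\mathbb R^d)$. Apply it to the square of an $H^1$ extension of $\varphi$. This gives
$$\sum_k\beta_k\|\varphi\|^2_{L^2(D\cap B_N(k))}\le C\varepsilon\|\varphi\|_*^2 .$$
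For any $\varphi'$ as in Lemma 6 we also have $\|T\varphi'\|_k\le C\|\varphi'\|_{H^1(D\cap B_N(k))}$. By Cauchy–Schwarz, any two such fields satisfy
$$\|\rho(\varphi)\|_{L^2}\le C\sqrt\varepsilon\,\|\varphi\|_*,\qquad|\langle\rho(\varphi),T\varphi'\rangle|\le C\varepsilon\|\varphi\|_*\|\varphi'\|_*.\tag{8.1}$$

The pair $(w,r)=(u-T\varphi,\ p-\pi^\sharp\cdot\varphi^\flat)$ solves $S(-\rho(\varphi))$, so $\|w\|_{H^1}\le C\sqrt\varepsilon\|\varphi\|_*$. Normalize $\hat r$ to have mean zero on $D$.

Solve $\operatorname{div}(K\nabla\psi)=\hat r$ with $K\nabla\psi\cdot n=0$, and put $\varphi'=\nabla\psi$. Then $\|\varphi'\|_*\le CL\|\hat r\|_{L^2}$ and $\int w\cdot\varphi'=0$. By (4.2), (4.3) and (8.1),
$$\|\hat r\|_{L^2}^2=\int\nabla w:\nabla T\varphi'+\langle\rho(\varphi),T\varphi'\rangle=\langle\rho(\varphi'),w\rangle+\langle\rho(\varphi),T\varphi'\rangle\le C\|\varphi\|_*\|\hat r\|_{L^2}.$$
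Since $\|\pi^\sharp\cdot\varphi^\flat\|_{L^2}\le C\|\varphi\|_{L^2}$, we obtain $\|p\|_{L^2(F)/\mathbb R}\le C\|\varphi\|_*$. Rescale and use $\|\Phi\|_{H^1}\le C\|f\|_{H^1}$. ∎

## 9. Optimality

Let $X=\{f\in C_c^\infty(\Omega)^d:\operatorname{div}(Kf)=0\}$. For $f\in X$ we have $\Phi=f$.

**Proposition 9.**

*(a) In the periodic medium, $\|p_\varepsilon-p_0\|_{L^2(\Omega_\varepsilon)/\mathbb R}\ge c\varepsilon$ for small $\varepsilon$, whenever $f\in C^{1,\gamma}$ and $\Phi\not\equiv0$.*

*(b) In the periodic medium, there are $f\in X$ and $\Omega'\Subset\Omega$ with $\varepsilon\|\nabla E_\varepsilon\|_{L^2(\Omega')}\ge c\varepsilon$ for small $\varepsilon$.*

*(c) For each $\kappa\in(0,1)$, there are a medium satisfying (H1)–(H3), a ball $\Omega$, a subdomain $\Omega'\Subset\Omega$ and $f\in X$ such that $\limsup_{\varepsilon\to0}\varepsilon^{-\kappa}\|E_\varepsilon\|_{L^2(\Omega')}>0$.*

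*Proof.* We use the following observation.

$(*)$ If $A:K=0$, then on any given compact subset of $\Omega$ some $f\in X$ satisfies $\partial_if_j=A_{ij}$.

Indeed, for the linear field $f$ with this gradient, $Kf$ is divergence free. Write $Kf$ as the divergence of a skew-symmetric matrix field and cut that field off.

(a) By (7.4), it suffices to show that $\pi^{\rm per}\cdot\xi$ is not constant when $\xi\ne0$. If it were, then $W^{\rm per}\xi=w\xi$, where $-\Delta w=1$ in the fluid and $w=0$ on $O$. Incompressibility would give $\xi\cdot\nabla w=0$. So $w$ would vanish on $O+\mathbb R\xi$, which contains an open part of the fluid. This is a contradiction.

(b) The matrix $W^{\rm per}$ is not of the form $\lambda(y)K$. Otherwise incompressibility would make $\lambda$ constant, whereas $W^{\rm per}$ vanishes on $O$ and has mean $K$. So there is $A$ with $A:K=0$ and $W^{\rm per}:A\not\equiv0$. Choose $f$ by $(*)$ on $\overline{\Omega'}$. Then $\operatorname{div}E_\varepsilon=-W^{\rm per}(\cdot/\varepsilon):A$ in $\Omega'$, and its $L^2$ norm has a positive limit.

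(c) *The medium.* Let
$$\Lambda=\bigcup_{n\ge1}\Big((2^n,2^{n+1})^d\cap\lceil2^{n\kappa/d}\rceil\mathbb Z^d\Big).$$
For $k\in\Lambda$, replace $O$ by $O'=\{\operatorname{dist}(\cdot,O)<a\}$, with a fixed small $a>0$. In a ball of radius $R\ge1$, the scales $2^n\le4R$ contribute at most $CR^{d-\kappa}$ points of $\Lambda$. At most two larger scales meet the ball, and each contributes at most $CR^{d-\kappa}$ points. So (H1)–(H3) hold.

Let $\Omega$ be the ball of radius $\frac14$ centred at $(2,\frac32,\dots,\frac32)$, and take $\varepsilon=2^{-n}$. The defects have density comparable to $\varepsilon^\kappa$ in $\Omega\cap\{x_1<2\}$, and they are absent from $\Omega\cap\{x_1>2\}$. Choose $f^1,f^2\in X$ supported in these two sets respectively, with $\int f^i\cdot Kf^i=1$. Put $\mathcal J(f)=\varepsilon^{-2}\int f\cdot u_\varepsilon$.

*An energy gap.* In the periodic medium, (7.1) gives $\mathcal J^0(f^i)=1+O(\varepsilon)$. For $f^2$, both $T\varphi$ and $\rho(\varphi)$ are the same as in the periodic medium. So (4.5) and (2.2) give $\mathcal J(f^2)=1+O(\varepsilon)$.

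For $f^1$, the field $u$ is an admissible test function for $u^0$. Hence
$$\mathcal J^0(f^1)-\mathcal J(f^1)=\varepsilon^d\int|\nabla(u^0-u)|^2\ge\varepsilon^d\sum_{k\in\Lambda\cap I}\int_{O'+k}|\nabla u^0|^2\ge c\varepsilon^\kappa .$$
The last step uses (7.1) and the bound $\int_{O'}|\nabla (W^{\rm per}\xi)|^2\ge c|\xi|^2$. This bound holds because, for $\xi\neq0$, the field $W^{\rm per}\xi$ is analytic and not identically zero in the connected fluid. Thus, for small $\varepsilon$,
$$\mathcal J(f^2)-\mathcal J(f^1)\ge c\varepsilon^\kappa.\tag{9.1}$$

*The contradiction.* Suppose that $\|E_\varepsilon\|_{L^2(\Omega)}=o(\varepsilon^\kappa)$ for every $f\in X$. Take divergences and use $(*)$. This shows that $W(\cdot/\varepsilon):A=o(\varepsilon^\kappa)$ in $\mathcal D'(\Omega)$ whenever $A:K=0$. So
$$W(\cdot/\varepsilon)=\tau_\varepsilon K+o(\varepsilon^\kappa)\quad\text{in }\mathcal D'(\Omega)$$
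for some scalar functions $\tau_\varepsilon$. The columns of $W$ are divergence free, so $\nabla\tau_\varepsilon=o(\varepsilon^\kappa)$ in $\mathcal D'(\Omega)$. Hence $\int\tau_\varepsilon\psi=o(\varepsilon^\kappa)$ for every mean-zero $\psi\in C_c^\infty(\Omega)$.

Taking $\psi=f^2\cdot Kf^2-f^1\cdot Kf^1$ gives $\mathcal J(f^2)-\mathcal J(f^1)=o(\varepsilon^\kappa)$, contradicting (9.1).

So the lower bound holds on $\Omega$ for some $f\in X$. By Theorem 2(a), a thin boundary strip contributes an arbitrarily small multiple of $\varepsilon^\kappa$. The bound therefore holds on some $\Omega'\Subset\Omega$. ∎
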